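\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{finalremark}[theorem]{Final remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\heading}[2]{\bigskip\begin{center}#1. {\it #2}\end{center}
\setcounter{section}{#1}\setcounter{theorem}{0}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }
\newcommand{\pfend}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On the first Chern class of non-uniruled\\ symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
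\maketitle

\begin{abstract}
\noindent Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ with $c_1(M)\cdot[\omega]^{n-1}>0$. Boucksom, Demailly, P\u aun and Peternell asked whether $M$ is covered by rational curves for every compatible almost complex structure. This is true for $n\leq 2$ and was recently shown to be false for $n\geq 5$. We give counterexamples in the two remaining dimensions. In dimension six they are projective threefolds with a symplectic form which is deformation equivalent to a K\"ahler form. In dimension eight we also construct aspherical examples, and these have positive Hermitian scalar curvature.
\end{abstract}

\heading{1}{Introduction}

This paper concerns the relation between the first Chern class of a symplectic manifold and its rational curves. Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, oriented by $\omega^n$. We call
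$$\deg(M,\omega):=\langle c_1(M,\omega)\cdot[\omega]^{n-1},[M]\rangle$$
its {\it degree}. If $\omega$ is a K\"ahler form, the degree is a positive multiple of the total scalar curvature. If it is positive, the canonical bundle is not pseudoeffective and $M$ is covered by rational curves. This follows from the theorem of Boucksom, Demailly, P\u aun and Peternell for projective manifolds (cf. \cite{BDPP}, \cite{HW}) and from Ou's extension to K\"ahler manifolds (cf. \cite{Ou}).

The authors of \cite{BDPP} asked whether integrability is needed. Suppose that $\deg(M,\omega)>0$ and let $J$ be an almost complex structure compatible with $\omega$. Is $M$ covered by {\it rational $J$-curves}, that is, by the images of non-constant $J$-holomorphic spheres?

The answer is yes for surfaces. It is also yes in dimension four, where a manifold of positive degree is a blow-up of a rational or ruled manifold by the work of Liu and Ohta-Ono (cf. \cite{Liu}, \cite{OO}, \cite{Mc}). On the other hand, Wu has recently found aspherical torus bundles of positive degree in all dimensions $2n\geq 10$ (cf. \cite{Wu}). Dimensions six and eight are left open there. We settle both.

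\begin{theorem}\label{answer}
For every $n\geq 3$ there are a closed symplectic manifold $(M,\omega)$ of dimension $2n$ with $\deg(M,\omega)>0$ and a compatible almost complex structure $J$ such that the rational $J$-curves are contained in a set of measure zero.
\end{theorem}

\noindent
Thus the question has an affirmative answer exactly for $n\leq 2$.

Torus bundles of the kind used in \cite{Wu} cannot give an example in dimension six, because of the Milnor-Wood inequality. We start instead from an elliptic threefold over an abelian surface. Its canonical class pairs negatively with the square of a suitable indefinite $(1,1)$-form. Adding a large multiple of the real part of a holomorphic $2$-form makes this form symplectic and does not change the pairing. The idea of adding such a term to a K\"ahler form is known (cf. \cite{Dr}), and holomorphic $2$-forms are used in a related way by Lee and Parker to localize Gromov-Witten invariants (cf. \cite{LP}). What matters here is that in complex dimension three the $(1,1)$-form has to be positive only along the kernel of the $2$-form.

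Section 2 contains the precise statements for elliptic threefolds (see Theorem \ref{main}) and for torus bundles (see Theorem \ref{torus}). They are proved in Section 3. In Section 4 we discuss the Hermitian scalar curvature of the torus bundles and list what remains open.

\heading{2}{Symplectic manifolds of positive degree}

We first describe the six-dimensional examples. Let $B$ be an abelian surface or a projective K3 surface and let $L$ be a very ample line bundle on $B$. Let $P\to B$ be the bundle of lines in $L^2\oplus L^3\oplus\OO$, with homogeneous fibre coordinates $(x:y:z)$. For general sections $g_2\in H^0(B,L^4)$ and $g_3\in H^0(B,L^6)$ consider the Weierstrass model
$$X:=\{y^2z=x^3+g_2xz^2+g_3z^3\}\subset P$$
with its projection $f:X\to B$. The threefold $X$ is smooth. Where $z\neq 0$ this follows from Bertini's theorem, since $L^6$ is base point free. The rest of $X$ is the section $D=\{x=z=0\}$, along which the $z$-derivative of the equation is non-zero.

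Two symplectic forms are called {\it deformation equivalent} if they are joined by a path of symplectic forms. The cohomology class may vary along the path.

\begin{theorem}\label{main}
The threefold $X$ carries a symplectic form $\omega$ which is deformation equivalent to a K\"ahler form and satisfies
$$\deg(X,\omega)=3\,\langle c_1(L)^2,[B]\rangle>0.$$
\begin{enumerate}
\item If $B$ is abelian, then for a generic $\omega$-compatible $J$ there are at most countably many rational $J$-curves.
\item If $B$ is a K3 surface, then $X$ is simply-connected, and all genus zero Gromov-Witten invariants of $(X,\omega)$ with non-zero curve class and a point insertion vanish.
\end{enumerate}
\end{theorem}

\noindent
In the terminology of \cite{HLR} the second part says that $(X,\omega)$ is not symplectically uniruled.

Next we turn to aspherical manifolds. Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ with a positive area form $\nu$. A representation $\rho:\pi_1(\Sigma)\to Sp(2r,\Z)$ defines a flat symplectic vector bundle $V\to\Sigma$ of rank $2r$ and a flat torus bundle $\pi:M_\rho\to\Sigma$ with fibre $\R^{2r}/\Z^{2r}$. The standard form on the fibre induces a closed $2$-form $\omega_V$ on $M_\rho$ which annihilates horizontal vectors. As in \cite{Th}, the form $\omega:=\omega_V+\pi^*\nu$ is symplectic. Since $TM_\rho=\pi^*(T\Sigma\oplus V)$ as symplectic bundles, we have
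\begin{equation}\label{degree}
\deg(M_\rho,\omega)=r!\cdot d(\rho),\qquad d(\rho):=2-2g+\langle c_1(V),[\Sigma]\rangle.
\end{equation}
The manifold $M_\rho$ is aspherical, so it contains no rational $J$-curve for any $J$ tamed by $\omega$. The use of such bundles for the present question is due to Wu \cite{Wu}.

\begin{theorem}\label{torus}
Let $r\geq 3$ and $\delta>0$. There are a surface $\Sigma$ of genus $g\geq 2$ and a representation $\rho:\pi_1(\Sigma)\to Sp(2r,\Z)$ with
$$d(\rho)>(r-2-\delta)(g-1).$$
For $r=3$ there is a representation with $g=134$ and $d(\rho)=7$. In particular, there is a closed aspherical symplectic $8$-manifold of degree $42$.
\end{theorem}

\begin{remark}\label{sharp}
\begin{enumerate}
\item The Milnor-Wood inequality for flat symplectic bundles states that $|\langle c_1(V),[\Sigma]\rangle|\leq r(g-1)$ (cf. {\rm\cite{DT}}). Hence $d(\rho)\leq(r-2)(g-1)$. So the constant in Theorem \ref{torus} is optimal, and no six-dimensional $M_\rho$ has positive degree.
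\item The threefolds $X$ have positive Kodaira dimension, and their K\"ahler forms have negative degree. Thus in dimension six the sign of the degree can change along a path of symplectic forms on a non-uniruled manifold.
\end{enumerate}
\end{remark}

\heading{3}{Construction of the symplectic forms}

In this section we prove Theorems \ref{main}, \ref{answer} and \ref{torus}. We begin with a criterion for non-degeneracy. Recall that a non-zero alternating form on $\C^3$ has a one-dimensional kernel.

\begin{proposition}\label{criterion}
Let $(X,\kappa)$ be a compact K\"ahler threefold with a holomorphic $2$-form $\sigma$. Let $\alpha$ be a closed real $(1,1)$-form such that
\begin{enumerate}
\item $\alpha$ is positive definite at each zero of $\sigma$,
\item $\alpha$ is positive on the line $\ker\sigma$ at every other point.
\end{enumerate}
Then for all large $R$ the form $\alpha+R\re\sigma$ is symplectic, induces the complex orientation and is deformation equivalent to $\kappa$.
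\end{proposition}

\pf{Proof}
The form $\sigma$ is closed, since $X$ is compact K\"ahler. For $t\in[0,1]$ the forms $\alpha_t:=(1-t)\alpha+t\kappa$ also satisfy the two conditions. Forms of type $(p,q)$ vanish on $X$ if $p>3$ or $q>3$. Therefore
\begin{equation}\label{cube}
(\alpha_t+R\re\sigma)^3=\alpha_t^3+\tfrac32R^2\,\sigma\wedge\bar\sigma\wedge\alpha_t.
\end{equation}
Define continuous functions $a,b$ on $[0,1]\times X$ by $\alpha_t^3=a\,\kappa^3$ and $\sigma\wedge\bar\sigma\wedge\alpha_t=b\,\kappa^3$.

At a point where $\sigma\neq 0$ we choose coordinates with $\sigma=dz_1\wedge dz_2$ at that point. Then
$$\sigma\wedge\bar\sigma=(i\,dz_1\wedge d\bar z_1)\wedge(i\,dz_2\wedge d\bar z_2),$$
and the second condition gives $b>0$. At a zero of $\sigma$ we have $b=0$, and the first condition gives $a>0$. Thus $b\geq 0$ everywhere and $b>0$ on the compact set $\{a\leq 0\}$. It follows that $a+\frac32R^2b>0$ on $[0,1]\times X$ for all large $R$.

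For such $R$ the forms $\alpha_t+R\re\sigma$ are symplectic and join $\alpha+R\re\sigma$ to $\kappa+R\re\sigma$. By (\ref{cube}) with $t=1$, the form $\kappa+s\re\sigma$ is symplectic for every $s\in[0,R]$. This completes the path to $\kappa$.
\pfend

We apply this to the Weierstrass model. Let $\sigma_B$ be a nowhere vanishing holomorphic $2$-form on $B$ and put $\sigma:=f^*\sigma_B$. Let $\ell:=f^*c_1(L)$ and let $\zeta\in H^2(X;\Z)$ be the class dual to the section $D$.

\begin{lemma}\label{alpha}
The class $3\zeta+\ell$ contains a closed real $(1,1)$-form $\alpha$ which satisfies the two conditions of Proposition \ref{criterion}.
\end{lemma}

\pf{Proof}
The zero set $Z$ of $\sigma$ is the set of critical points of $f$. Outside $Z$ we have $\ker\sigma=\ker df$. Since $(0:1:0)$ is a smooth point of every fibre, $Z$ is a compact subset of $\{z\neq 0\}$.

Choose a Hermitian metric on $L$ whose first Chern form $\beta$ is positive. For $\varepsilon>0$ give $L^2\oplus L^3\oplus\OO$ the metric $\varepsilon\|x\|^2+\varepsilon\|y\|^2+|z|^2$. Let $\eta_\varepsilon$ be the first Chern form of the induced metric on $\OO_P(1)$, and put
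$$\alpha:=\eta_\varepsilon+\beta,$$
where $\beta$ is pulled back to $P$. The coordinate $z$ is a section of $\OO_P(1)$ whose divisor on $X$ is $3D$. So the restriction of $\alpha$ to $X$ represents $3\zeta+\ell$. On each fibre of $P\to B$ the form $\alpha$ is a Fubini-Study form. This gives the second condition for every $\varepsilon$.

For the first condition write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and fix $b\in B$. Choose a holomorphic frame of $L$ near $b$ with squared norm $e^{-\varphi}$, where $\varphi(b)=0$ and $d\varphi(b)=0$. Then $dd^c\varphi=\beta$. In the corresponding affine fibre coordinates, with $z=1$,
$$\eta_\varepsilon=dd^c\log\bigl(1+\varepsilon|x|^2e^{-2\varphi}+\varepsilon|y|^2e^{-3\varphi}\bigr).$$
At the points over $b$ the mixed terms vanish, and we obtain
$$\alpha=dd^c\log\bigl(1+\varepsilon|x|^2+\varepsilon|y|^2\bigr)+\Bigl(1-\frac{\varepsilon(2|x|^2+3|y|^2)}{1+\varepsilon|x|^2+\varepsilon|y|^2}\Bigr)\beta.$$
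The first summand is positive definite in the fibre variables, and $\beta$ is positive definite in the base variables. The functions $\|x/z\|$ and $\|y/z\|$ are bounded on $Z$. Hence for small $\varepsilon$ the coefficient of $\beta$ is positive at all points of $Z$. At these points $\alpha$ is positive definite on $TP$, and therefore on $TX$.
\pfend

\pf{Proof of Theorem \ref{main}}
Take $\alpha$ from Lemma \ref{alpha} and put $\omega:=\alpha+R\re\sigma$ with $R$ large. By Proposition \ref{criterion} this form is symplectic and deformation equivalent to a K\"ahler form. In particular, $c_1(X,\omega)$ is the first Chern class of the complex manifold $X$.

The canonical bundle of $P$ is $\OO_P(-3)\otimes L^{-5}$, and $X$ is the zero set of a section of $\OO_P(3)\otimes L^6$. So $K_X=f^*L$ and $c_1(X,\omega)=-\ell$. The section $D$ is isomorphic to $B$ and has trivial canonical bundle. By adjunction $\zeta|_D=-\ell|_D$. Writing $e:=\langle c_1(L)^2,[B]\rangle$, we get
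$$\langle\ell\cdot\zeta^2,[X]\rangle=-e,\qquad\langle\ell^2\cdot\zeta,[X]\rangle=e,\qquad\ell^3=0.$$
Moreover $\ell\cdot[\re\sigma]=0$, because $\beta\wedge\sigma_B$ has type $(3,1)$ and vanishes on the surface $B$. Thus $R$ does not enter the degree, and
$$\deg(X,\omega)=-\langle\ell\cdot(3\zeta+\ell)^2,[X]\rangle=9e-6e=3e.$$

Suppose that $B$ is abelian. Then $\pi_2(B)=0$, so $c_1(X,\omega)=-\ell$ vanishes on every spherical class. We use the following facts on $J$-holomorphic spheres in a closed symplectic $2n$-manifold (cf. \cite{MS}, Sections 2.5 and 3.1). Every non-constant sphere covers a simple one. For $J$ in a residual set of compatible structures, and for every homology class $A$, the parametrized simple spheres in the class $A$ form a second countable manifold of dimension $2n+2c_1(A)$.

In our case each non-empty such manifold has dimension $6$. The six-dimensional group $PSL(2,\C)$ acts freely on it by reparametrization, so its orbits are open and there are countably many of them. As $H_2(X;\Z)$ is countable, there are at most countably many rational $J$-curves.

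Now suppose that $B$ is a K3 surface. All fibres of $f$ are reduced and irreducible. For a general fibre $F$ the sequence
$$\pi_1(F)\to\pi_1(X)\to\pi_1(B)\to 1$$
is therefore exact (cf. \cite{No}, Lemma 1.5). Since $L$ is ample, $g_2$ and $g_3$ have a common zero. The fibre over it is a cuspidal cubic, which is homeomorphic to $S^2$. A regular neighbourhood of this fibre is simply-connected and contains general fibres. Hence the first map is trivial and $\pi_1(X)=1$.

Gromov-Witten invariants are constant along paths of symplectic forms, so we may compute them with the integrable complex structure. As $K_X$ is effective, a very general point of $X$ lies on no rational curve. Thus there is no non-constant stable map of genus zero through such a point, and the invariants with a point insertion vanish.
\pfend

\pf{Proof of Theorem \ref{answer}}
Let $B$ be abelian and take $(X,\omega)$ and $J$ from Theorem \ref{main}. This settles the case $n=3$. For $n>3$ let $(T,\omega_T)$ be a flat K\"ahler torus of complex dimension $n-3$, and give $M:=X\times T$ the product structures. Then
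$$\deg(M,\omega+\omega_T)=\binom{n-1}{2}\cdot\deg(X,\omega)\cdot\int_T\omega_T^{n-3}>0.$$
A holomorphic sphere in $M$ has constant projection to $T$. So all rational curves lie in $C\times T$, where $C$ is the union of the rational $J$-curves of $X$. This set has measure zero.
\pfend

For Theorem \ref{torus} we take $r$ copies of the tautological local system on a modular curve and close each cusp with a one-holed torus. This is possible by the following lemma. For a symmetric integral $r\times r$ matrix $C$ and for $A\in GL(r,\Z)$ put
$$u(C):=\begin{pmatrix}I&C\\0&I\end{pmatrix},\qquad m(A):=\begin{pmatrix}A&0\\0&(A^t)^{-1}\end{pmatrix}.$$
These matrices lie in $Sp(2r,\Z)$ and preserve the Lagrangian subspace $\R^r\times 0$. They satisfy $[m(A),u(C)]=u(ACA^t-C)$.

\begin{lemma}\label{cap}
For $r\geq 3$ there are $A\in GL(r,\Z)$, a symmetric integral matrix $C$ and an integer $k\geq 1$ with $ACA^t-C=kI$. For $r=3$ one can take $k=1$.
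\end{lemma}

\pf{Proof}
Let $A$ be the companion matrix of $t^r-t-1$, the trinomial studied by Selmer \cite{Se}. The eigenvalues of the map $C\mapsto ACA^t-C$ on symmetric matrices have the form $\lambda\lambda'-1$, where $\lambda,\lambda'$ are roots of this polynomial.

Suppose that $\lambda$ and $\lambda^{-1}$ are both roots. Multiplying $\lambda^r=\lambda+1$ by $\lambda^{-r}=\lambda^{-1}+1$ gives $\lambda^2+\lambda+1=0$. Then $\lambda^3=1$ and $\lambda^r=-\lambda^2$, and cubing the last equation gives a contradiction. So the map is invertible over the rationals. We take the preimage of $I$ and clear denominators. For $r=3$ the matrices
$$A=\begin{pmatrix}0&0&1\\1&0&1\\0&1&0\end{pmatrix},\qquad C=\begin{pmatrix}-4&0&3\\0&-2&3\\3&3&-3\end{pmatrix}$$
satisfy $ACA^t-C=I$.
\pfend

To compute $c_1(V)$ we use the boundary Maslov index (cf. \cite{MS}, Appendix C.3). Let $V$ be a symplectic vector bundle over a compact oriented surface $S$, and let $\Lambda$ be a Lagrangian subbundle over $\partial S$. Then $\Lambda$ trivializes the complex line bundle $(\det_\C V)^{\otimes 2}$ over $\partial S$, and $\mu(V,\Lambda)$ is the resulting relative Chern number. It is additive under direct sums and under gluing of surfaces. It vanishes if $\Lambda$ extends over $S$, and it equals $2\langle c_1(V),[S]\rangle$ if $S$ is closed. If $V$ has rank two, it is the Euler number of the circle bundle $\PP_\R(V)$ relative to the section $\Lambda$.

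\pf{Proof of Theorem \ref{torus}}
Let $N\geq 3$ be a multiple of the integer $k$ from Lemma \ref{cap}. The principal congruence subgroup $\Gamma(N)\subset SL(2,\Z)$ acts freely on the upper half plane $\HH$. Let $j$ be the index of its image in $PSL(2,\Z)$. The quotient $\Gamma(N)\backslash\HH$ has Euler characteristic $-j/6$ and $j/N$ cusps. The stabilizer of each cusp is generated by an $SL(2,\Z)$-conjugate of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ (cf. \cite{Sh}, Section 1.6).

Let $S$ be the compact surface obtained by cutting off the cusps along horocycles. Let $W\to S$ be the flat bundle defined by the action of $\Gamma(N)$ on $\R^2$. Over each boundary circle the line fixed by the monodromy defines a subbundle $\Lambda_0\subset W$.

Send a unit tangent vector of $\HH$ to the endpoint of its geodesic ray in $\partial\HH=\R\PP^1$. This map is equivariant, so it identifies the unit tangent bundle of $S$ with $\PP_\R(W)$. The outward normal of $\partial S$ points to the cusp and thus corresponds to $\Lambda_0$. By the Poincar\'e-Hopf theorem $\mu(W,\Lambda_0)=\pm\chi(S)$. Reversing the orientation of $S$ changes the sign of $\mu$. We choose the orientation for which $\mu(W,\Lambda_0)=j/6$.

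Over $S$ put $V:=W^{\oplus r}$ and $\Lambda:=\Lambda_0^{\oplus r}$, so that $\mu(V,\Lambda)=rj/6$. Along each boundary circle there is an integral symplectic basis in which the monodromy is $u(\pm NI)$ and $\Lambda=\R^r\times 0$.

Now consider a one-holed torus. Its fundamental group is free on two generators, and their commutator is the boundary loop. Send the generators to $m(A)$ and $u(\pm\frac Nk C)$. By Lemma \ref{cap} the boundary monodromy is $u(\pm NI)$, and either sign can be arranged. We can therefore glue a one-holed torus to each boundary circle of $S$ and extend the integral local system over it. This yields a closed oriented surface $\Sigma$ and a representation $\rho:\pi_1(\Sigma)\to Sp(2r,\Z)$.

The subbundle $\Lambda$ extends over each one-holed torus, because both generators preserve $\R^r\times 0$. So these pieces have Maslov index zero, and
$$\langle c_1(V),[\Sigma]\rangle=\frac{rj}{12},\qquad 2g-2=\frac j6+\frac jN.$$
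Inserting this in (\ref{degree}) we find
$$d(\rho)=j\Bigl(\frac{r-2}{12}-\frac1N\Bigr),\qquad\frac{d(\rho)}{g-1}=\frac{(r-2)N-12}{N+6}.$$
The quotient tends to $r-2$ as $N\to\infty$. For $r=3$ and $N=13$ we have $j=1092$, hence $g=134$ and $d(\rho)=7$.
\pfend

\heading{4}{Relations to scalar curvature}

The degree has a curvature interpretation for every compatible $J$. Let $\Omega$ be a local $(n,0)$-form of constant non-zero length. There is a unique real $1$-form $a$ such that the $(n,1)$-part of $d\Omega$ equals $i\,a\wedge\Omega$. The form $\mathrm{ric}:=da$ does not depend on $\Omega$. It is the Hermitian Ricci form and represents $2\pi c_1(M,\omega)$. The Hermitian scalar curvature $s^H$ is defined by $s^H\omega^n=2n\,\mathrm{ric}\wedge\omega^{n-1}$, so its integral is a positive multiple of the degree. For K\"ahler metrics $s^H$ is the usual scalar curvature.

One might hope to obtain rational curves by requiring $s^H$ to be positive at every point. The next corollary shows that this fails from dimension eight on.

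\begin{corollary}
For every $n\geq 4$ there is a closed aspherical almost K\"ahler manifold of dimension $2n$ with non-negative Hermitian Ricci form and everywhere positive Hermitian scalar curvature.
\end{corollary}

\pf{Proof}
Put $r:=n-1$ and take $M_\rho$ with $d(\rho)>0$ from Theorem \ref{torus}. Choose a metric on $\Sigma$, with area form $\nu$ and Gauss curvature $K$, and a compatible complex structure on $V$. Together they define a compatible almost complex structure on $M_\rho$.

Locally we take $\Omega=\theta\wedge\Omega_V$, where $\theta$ is a unit $(1,0)$-form on $\Sigma$ and $\Omega_V$ is a unit section of $\Lambda^{r,0}V^*$. Then
$$d\theta=i\,a_1\wedge\theta,\qquad d\Omega_V=i\,a_2\wedge\Omega_V+\tau.$$
Here $a_1$ and $a_2$ are real $1$-forms on $\Sigma$ with $da_1=K\nu$, and $\tau$ is a sum of products of $1$-forms on $\Sigma$ with vertical forms of type $(r-1,1)$. The form $\theta\wedge\tau$ has type $(n-1,2)$. Therefore $\mathrm{ric}=\pi^*(K\nu+\gamma)$, where $\gamma:=da_2$ does not depend on the metric of $\Sigma$.

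The integral of $K\nu+\gamma$ is $2\pi d(\rho)>0$. Multiplying the metric of $\Sigma$ by $e^{2h}$ subtracts $(\Delta h)\,\nu$ from $K\nu$. By solving a Poisson equation we can thus make $K\nu+\gamma$ equal to a positive area form. For the resulting almost K\"ahler structure $\mathrm{ric}\geq 0$ and $s^H>0$.
\pfend

\begin{finalremark}
\begin{enumerate}
\item The six-dimensional examples of Theorem \ref{main} are not aspherical. We do not know whether an aspherical symplectic $6$-manifold can have positive degree. By Remark \ref{sharp} it cannot be one of the bundles $M_\rho$.
\item For the simply-connected examples we have only proved the vanishing of Gromov-Witten invariants. We do not know whether they admit a compatible $J$ whose rational curves fail to cover.
\end{enumerate}
\end{finalremark}

\end{document}
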